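# Exact momentum resolved pair transmission through a driven impurity in the Fermi-Hubbard model at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of a bound fermion pair at a site of a Hubbard chain whose potential oscillates in time. Existing formulas for the pair transmission require an interaction much larger than the hopping. We derive the exact amplitudes for every attractive interaction, momentum and driving strength, both in the high frequency limit and in the adiabatic limit. Although the scattering is diffractive and the Bethe ansatz fails, the problem reduces to a scalar Riemann-Hilbert problem on an elliptic curve. The solution consists of Jacobi theta functions and one-dimensional integrals of explicit functions. It gives the probability of pair breaking and the condition for a perfectly transmitting momentum filter at finite interaction.

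## I. Introduction

Periodic driving is a standard way to control quantum particles in a lattice [1]. Even a single driven site acts as a tunable scatterer, and its single particle transmission is understood from low to high frequencies [2,3].

Hübner, Dauer, Eggert, Kollath and Sheikhan showed that such a site can separate bound pairs from single fermions [4] and select pair momenta [5]. Their formula for the pair transmission rests on a Floquet-Schrieffer-Wolff transformation and needs $|U|\gg J$. They left small and intermediate interactions open. The treatment of resonant driving in Ref. [6] also assumes strong binding. Ahmadi, Sheikhan and Kollath [7] reached weaker binding with wave packet simulations. A recent exact result for a non-Hermitian drive concerns unbound particles [8].

The difficulty at finite $U/J$ is already present for a static impurity. For a potential on one site, Zhang, Braak and Kollar solved the states of odd parity by a Bethe ansatz and showed that it fails for even parity [9,10]. A transmission amplitude needs both parities. Bound pair scattering at such defects has therefore been computed numerically [11,12].

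Here we remove the condition $|U|\gg J$ for fast and for slow driving. The main result is Eq. (27). To our knowledge it is also the first closed solution for bound pair scattering in the non-integrable sector of Refs. [9,10].

The tools come from diffraction theory. McGuire and Hurst used functional equations for diffractive few-body problems in the continuum [13]. We use the kernel method for walks in a wedge [14], which has counterparts in lattice diffraction [15]. Reducing a $2\times2$ factorization problem to a scalar one on a Riemann surface is an established technique [16–18]. The new step is to find such a reduction for the Hubbard pair, with a surface of genus one.

Section II defines the model and the two limits, and Section III recalls the single particle amplitude. Section IV solves the pair problem. Section V discusses the solution and its strong coupling limit, and Section VI applies it to the momentum filter.

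## II. Model

The Hamiltonian is

$$
\begin{aligned}
H(t)&=H_0+\lambda\omega\cos(\omega t+\varphi)\,(n_{0\uparrow}+n_{0\downarrow}),\\
H_0&=-J\sum_{n,\,s=\uparrow,\downarrow}(c^\dagger_{ns}c_{n+1,s}+\mathrm{h.c.})+U\sum_n n_{n\uparrow}n_{n\downarrow},
\end{aligned}\tag{1}
$$

with $U<0$. We set $\hbar$, $J$ and the lattice spacing to one. A singlet has a symmetric wave function $\Psi(x,y)=\Psi(y,x)$, so our results also hold for two bosons.

Let $H$ be the static Hubbard chain with hopping $\gamma$ on the two bonds at site $0$ and a potential $V$ on that site. It describes the scattering in two limits:

- **(F) Fast driving:** $\omega\to\infty$ at fixed $\lambda$ and $U$. Then $\gamma=J_0(\lambda)$ and $V=0$.
- **(S) Slow driving:** $\omega\to0$ at fixed amplitude $\lambda\omega$ and fixed $U$. Then $\gamma=1$ and $V=\lambda\omega\cos\varphi$, where $\varphi$ is the phase of the drive when the pair arrives.

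Appendix A shows that the scattering amplitudes between pair wave packets converge to those of $H$, for any $U<0$. We treat both cases together by defining

$$
\beta=\gamma^{-2}-1,\qquad v(c)=\beta c+V/2 .\tag{2}
$$

Note that $\beta V=0$. We exclude the clean chain and the cut chain $\gamma=0$, which transmit everything and nothing, respectively.

## III. Single particle transport

For a plane wave $Y^n$ put $c=(1/Y+Y)/2$ and $\eta=(1/Y-Y)/2$. Its energy is $-2c$, and matching at the impurity gives the transmission amplitude

$$
t^{\rm s}(Y)=\frac{\eta}{P},\qquad P=v(c)+\eta=\frac{(\beta+1)+VY+(\beta-1)Y^2}{2Y}.\tag{3}
$$

For $Y=e^{iq}$ in case (F) this is the known result $|t^{\rm s}|^2=1/(1+\beta^2\cot^2q)$ [3].

The function $P$ has no zero on $|Y|=1$. Its zeros inside the circle are bound states. Their number is $M_b=0$ in case (F) and $M_b=1$ in case (S).

## IV. Pair transport

### A. Scattering states

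Write $u=|U|/2$ and $E=-2\varepsilon$. The bound pair of $H_0$ with momentum $0<k<\pi$ is

$$
\phi_k=e^{ik(x+y)/2}\rho^{|x-y|},\qquad \varepsilon^2=u^2+4\cos^2\tfrac k2,\qquad \rho=\frac{2\cos(k/2)}{\varepsilon+u}.\tag{4}
$$

As usual we give $E$, and hence $k$, a small positive imaginary part and remove it at the end. The scattering state of parity $\sigma=\pm1$ is

$$
\Psi=\phi+(E-H)^{-1}(H-H_0)\phi,\qquad \phi=\phi_{-k}+\sigma\phi_k .\tag{5}
$$

The vector $(H-H_0)\phi$ decays exponentially, so $\Psi-\phi$ exists and is square summable.

The pair part of $\Psi(n,n)$ at large $n$ is $e^{-ikn}+\sigma S_\sigma e^{ikn}$. More precisely, the analytic continuation of $\sum_{n\ge0}\Psi(n,n)Z^n$ has the pole terms

$$
\frac1{1-Ze^{-ik}}+\frac{\sigma S_\sigma}{1-Ze^{ik}}.\tag{6}
$$

Since $\Psi-\phi=(E-H_0)^{-1}(H-H_0)\Psi$, this is the standard definition of $S_\sigma$ through the on-shell $T$ matrix. The probabilities that the pair is transmitted intact and that it breaks are

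$$
T^{\rm p}_k=\tfrac14|S_++S_-|^2,\qquad P^{\rm br}_k=1-\tfrac12\big(|S_+|^2+|S_-|^2\big).\tag{7}
$$

The reflection amplitude is $(S_+-S_-)/2$.

### B. Functional equations

For a two-particle plane wave $X^xY^y$ define

$$
\begin{gathered}
c_1=\tfrac12(1/X+X),\quad \xi=\tfrac12(1/X-X),\quad c_2=\tfrac12(1/Y+Y),\quad \eta=\tfrac12(1/Y-Y),\\
Z=XY,\qquad s=\xi+\eta,\qquad d=\xi-\eta,\qquad v_i=v(c_i),\qquad P=v_2+\eta .
\end{gathered}\tag{8}
$$

We work on the energy shell $c_1+c_2=\varepsilon$, where

$$
s=\varepsilon\,\frac{1-Z}{1+Z},\qquad d^2=\varepsilon^2-\frac{(1+Z)^2}{Z},\qquad sd=\varepsilon(c_1-c_2).\tag{9}
$$

Appendix B turns the Schrödinger equation into two relations, valid on the shell for $|X|<1$ and $|Z|<1$:

$$
\begin{aligned}
A&\equiv(u-d)\,a(Z)=Pf(X)+g(X),\\
B&\equiv-d^{(1+\sigma)/2}\,b(Z)=Pf(X)-g(X).
\end{aligned}\tag{10}
$$

Up to elementary subtractions, $a$ and $b$ are generating functions along the lines $y=x$ and $y=-x$, and $f$ and $g$ along $y=0$. All four are analytic in the unit disc, with two exceptions: $g$ may have a pole at $X=0$, and $a$ has the pole terms (6). At $Z=0$ they satisfy

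$$
b(0)=0\ \text{ in case (S) with }\sigma=+,\qquad a(0)=0\ \text{ otherwise}.\tag{11}
$$

We first express $S_\sigma$ through $a$ and $b$. Let

$$
Y_\pm=\rho e^{\pm ik/2},\qquad \kappa=\varepsilon\tan\tfrac k2 .
$$

At $Y_\pm$ the single particle quantities are $\eta_\pm=(u\mp i\kappa)/2$, $c_\pm=[\varepsilon\mp iu\tan(k/2)]/2$ and $v_\pm=v(c_\pm)$.

By Eq. (9), $u^2-d^2=(1-Ze^{ik})(1-Ze^{-ik})/Z$. The poles (6) therefore give

- $A=-i\sin k/u$ at the incoming point $(X,Y)=(Y_+,1/Y_-)$,
- $A=i\sigma S_\sigma\sin k/u$ at the outgoing point $(X,Y)=(Y_-,1/Y_+)$.

Both points have $|X|<1$, so the first line of (10) provides the continuation of $a$ to the outgoing pole. Equation (10) also implies

$$
A(X,1/Y)=\frac{v_2A(X,Y)-\eta B(X,Y)}{P}.
$$

This moves the two points to $(Y_\mp,Y_\pm)$, where $Z=\rho^2$, $s=u$, $d=\pm i\kappa$ and $A=2\eta_\pm a$. Hence

$$
S_\sigma=-\sigma\,\frac{t^{\rm s}(Y_+)}{t^{\rm s}(Y_-)}\;\frac{2v_+a-B_+}{2v_-a-B_-}\bigg|_{Z=\rho^2},\tag{12}
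$$

with $B_\pm=\mp i\kappa b$ for $\sigma=+$ and $B_\pm=-b$ for $\sigma=-$.

In case (S) with $\sigma=-$ the last fraction equals one. This is the Bethe solvable sector of Ref. [9]. We now solve the other three.

### C. Reduction to a scalar problem

Let $p=c_1c_2$, and let $\mathcal L$ be the arc $p=c(\varepsilon-c)$, $-1\le c\le1$. It is smooth and simple because $\varepsilon$ is not real. A point $p\notin\mathcal L$ determines $X$ and $Y$ in the unit disc up to exchange. Analytic functions that are symmetric in $X$ and $Y$ are thus analytic in the cut $p$ plane. In particular this holds for $Z$, whose only zero is $Z\simeq1/(4p)$ at infinity.

The boundary of the cut plane is traced by $Y=e^{iq}$, $0\le q\le2\pi$, with $|X|<1$. Opposite sides of $\mathcal L$ are related by $Y\to1/Y$ at fixed $X$. The points with $d^2=u^2$ have $|X|>1$ or $|Y|>1$, so $a$ and $b$ are regular in the cut plane and on its boundary.

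To decouple Eq. (10), put $\alpha=sd+u^2$ and $\alpha'=\sigma(sd-u^2)$, and define

$$
\begin{aligned}
Q_1&=(d+u)N,\qquad N=v_1v_2(s+u)+\sigma\xi\eta(s-u),\\
Q_2&=-v_1\eta\alpha-v_2\xi\alpha',\\
Q_3&=(d-u)\big[v_1v_2(s-u)+\sigma\xi\eta(s+u)\big].
\end{aligned}\tag{13}
$$

These are the entries of the symmetric part of the product of four scattering matrices that enters a Yang-Baxter relation like that of Ref. [10]. The antisymmetric part, proportional to $u\xi\eta(v_1+\sigma v_2)$, is the obstruction to the Bethe ansatz. We only need the following algebraic identities.

Expanding (13) gives $Q_1+Q_3=2(v_1v_2\alpha+\xi\eta\alpha')$ and

$$
\begin{aligned}
Q_1-Q_3&=2W, & W&=2u\xi(v_1v_2+\sigma\eta^2),\\
Q_1\mp2Q_2+Q_3&=2(v_2\pm\eta)\,m_\pm, & m_\pm&=v_1\alpha\pm\xi\alpha' .
\end{aligned}\tag{14}
$$

Both $W$ and $m_\pm$ are unchanged by $Y\to1/Y$. The discriminant is $D=Q_2^2-Q_1Q_3=W^2-(v_2^2-\eta^2)m_+m_-$. Using

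$$
(s^2-u^2)(d^2-u^2)=\alpha^2-4u^2\xi^2=\alpha'^2-4u^2\eta^2,
$$

it becomes

$$
D=4u^2\xi^2\eta^2(v_1+\sigma v_2)^2-(s^2-u^2)(d^2-u^2)(v_1^2-\xi^2)(v_2^2-\eta^2).\tag{15}
$$

Since $\xi^2=c_1^2-1$ and $\eta^2=c_2^2-1$, this is a cubic polynomial in $p$. With $p_0=c_+c_-$ its factors are

$$
\begin{aligned}
\xi^2\eta^2&=(p+1)^2-\varepsilon^2,\\
(v_1+v_2)^2&=(\beta\varepsilon+V)^2,\qquad (v_1-v_2)^2=\beta^2(\varepsilon^2-4p),\\
(s^2-u^2)(d^2-u^2)&=4(\varepsilon^2-u^2)(p_0-p),\\
(v_1^2-\xi^2)(v_2^2-\eta^2)&=\begin{cases}[1-(\beta^2-1)p]^2+(\beta^2-1)\varepsilon^2&\text{(F)},\\ (p+1+V^2/4)^2-(1+V^2/4)\varepsilon^2&\text{(S)}.\end{cases}
\end{aligned}\tag{16}
$$

We define the elliptic curve $\Gamma$, and the root $\sqrt D$ on it, by

$$
\begin{aligned}
\sigma=+:&\quad w^2=\varepsilon^2(\varepsilon^2-4p)\,D(p),&\sqrt D&=w/(sd),\\
\sigma=-:&\quad w^2=D(p),&\sqrt D&=w .
\end{aligned}\tag{17}
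$$

From here on we assume the genericity conditions of Appendix C. They hold on a dense set of parameters, and (5) is continuous in the parameters, so the remaining values follow as limits.

The combination that decouples the problem is

$$
\ell=Z^2\big[Q_1A+(Q_2+\sqrt D)B\big].\tag{18}
$$

It has four properties.

*(i) Analyticity.* We have $Q_1A=(u^2-d^2)Na$. The second term is $-(dQ_2+w/s)b$ for $\sigma=+$ and $-(Q_2+w)b$ for $\sigma=-$. Under exchange of $X$ and $Y$, $N$ is even, $d$ is odd and $Q_2\to-\sigma Q_2$. All coefficients are therefore symmetric. They grow at most like $p^2$, which the factor $Z^2$ compensates. So $\ell$ is analytic on $\Gamma$, including infinity, except on the two arcs above $\mathcal L$.

*(ii) Jump.* Let $\Xi=Z^2(Q_1-Q_2-\sqrt D)$. Equation (14) gives

$$
(Q_1-Q_2)^2-D=2Q_1Pm_+,\qquad (Q_1+\sqrt D)^2-Q_2^2=2Q_1(W+\sqrt D).\tag{19}
$$

Inserting the right-hand sides of (10) into (18) and using (19) yields

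$$
\frac{\ell}{\Xi}=g(X)+\frac{W+\sqrt D}{m_+}\,f(X).\tag{20}
$$

The right-hand side is unchanged by $Y\to1/Y$. Thus $\ell/\Xi$ has the same value on both sides of each arc.

*(iii) Known zeros.* At a zero of $N$ we have $Q_1=0$, and $\ell$ vanishes on the sheet $\sqrt D=-Q_2$. At the bound state $P=0$ we have $A=-B=g$, so $\ell=g\,\Xi$, and by (19) this vanishes on one sheet. In both cases the sheet is $\sqrt D=Q_1-Q_2$.

We call these points of $\Gamma$ the marked points. Their number is $M=M_N+M_b$, where $M_N$ counts the zeros of $N$ in the cut plane. Those zeros are roots of a quintic given in Appendix C.

*(iv) Values at infinity.* For $p\to\infty$ we have $s\to\varepsilon$, $d^2\simeq-4p$ and $\xi\eta\simeq p$.

For $\sigma=-$, infinity is a branch point of $\Gamma$. The coefficient of $b$ in $\ell$ is $O(p^{-1/2})$, and $a(0)=0$. Hence $\ell$ vanishes there.

For $\sigma=+$ there are two points $\infty_\pm$, with $w\simeq\pm8i\varepsilon(\beta^2-1)\cos(k/2)\,p^2$. Using $dQ_2\simeq8\beta\varepsilon p^2$ we find

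$$
4\ell(\infty_\pm)=\big[\beta^2(\varepsilon+u)+\varepsilon-u\big]a(0)-2\big[\beta\varepsilon\pm i(\beta^2-1)\cos\tfrac k2\big]b(0).\tag{21}
$$

By (11), $\ell(\infty_\pm)$ equals a common constant times

$$
\ell_\pm=\beta\varepsilon\pm i(\beta^2-1)\cos\tfrac k2\quad\text{(F)},\qquad \ell_\pm=1\quad\text{(S)}.
$$

### D. Solution of the scalar problem

Let $\zeta\propto\int\mathrm dp/w$, normalized to have periods $1$ and $\tau$ with $\operatorname{Im}\tau>0$. We start the integral at a branch point, namely $p=\infty$ for $\sigma=-$. Changing the sheet is then $\zeta\to-\zeta$.

The odd Jacobi function $\vartheta(\zeta)=\theta_1(\pi\zeta|\tau)$ has simple zeros on the period lattice and obeys

$$
\vartheta(\zeta+1)=-\vartheta(\zeta),\qquad \vartheta(\zeta+\tau)=-e^{-i\pi\tau-2\pi i\zeta}\vartheta(\zeta).
$$

Let $\zeta_1,\dots,\zeta_M$ be the marked points. Let $\pm\zeta(q)$ be the two points above $Y=e^{iq}$, chosen continuously, so that $\zeta(-q)=\zeta(q)$. Let $\Xi_\pm(q)$ be the values of $\Xi$ there. Define

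$$
\mathcal E(\zeta)=\prod_{j=1}^M\vartheta(\zeta-\zeta_j)\,\exp\Big[-\sum_\pm\int_0^{2\pi}\frac{\mathrm dq}{2\pi i}\,\ln\vartheta\big(\zeta\mp\zeta(q)\big)\,\partial_q\ln\Xi_\pm\Big],\tag{22}
$$

$$
\Delta=\int_0^{2\pi}\frac{\mathrm dq}{2\pi i}\,\zeta(q)\,\partial_q\ln\frac{\Xi_+}{\Xi_-}-\sum_{j=1}^M\zeta_j .\tag{23}
$$

In (22) any branch of $\ln\vartheta$ that is continuous in $q$ may be used, since a change of branch shifts the exponent by a multiple of $2\pi i$.

We first show that $\Theta=\ell/\mathcal E$ is an entire function of $\zeta$. Away from the arcs this follows from (i) and (iii).

Consider the arc $\zeta(q)$, $0\le q\le\pi$; the other arc is treated in the same way. Put $j(q)=\ln[\Xi_+(q)/\Xi_+(-q)]$ with $j(0)=0$. Then $j(\pi)=2\pi iI$ for an integer $I$. Integrating by parts, the contribution of this arc to the exponent in (22) is

$$
-I\ln\vartheta\big(\zeta-\zeta(\pi)\big)+\frac1{2\pi i}\int_{\zeta(0)}^{\zeta(\pi)} j\;\frac{\vartheta'(\zeta'-\zeta)}{\vartheta(\zeta'-\zeta)}\,\mathrm d\zeta' .
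$$

The kernel has the Cauchy singularity $1/(\zeta'-\zeta)$. By the Plemelj formula, the value to the left of the arc exceeds the value to the right by $j$. The left side corresponds to $Y=e^{iq}$, so $\mathcal E$ jumps by the same factor as $\Xi$. By (ii), $\Theta$ has no jump.

At $\zeta(\pi)$ the logarithmic singularity of the integral cancels the first term, and at $\zeta(0)$ there is none. Thus $\Theta$ is bounded at the endpoints, and it is entire.

Next we determine its periodicity. This needs the winding number, along $Y=e^{iq}$, of

$$
\Xi_+\Xi_-=2\,Z^3\,(ZN)\,P\,m_+\,(d+u),
$$

where we used (19). The factors contribute as follows.

- By the argument principle in the cut plane, $Z^3$ winds three times and $ZN$ winds $M_N$ times.
- By Eq. (3), $P$ winds $M_b-1$ times.
- The factor $m_+$ is even in $q$ and does not wind.
- The map $q\to-q$ turns $d+u$ into $s+u$, which has no zero for $|Z|<1$. It does not wind either.

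The total is $M+2$. Inserting the periodicity of $\vartheta$ into (22) now gives

$$
\Theta(\zeta+1)=\Theta(\zeta),\qquad \Theta(\zeta+\tau)=e^{-2\pi i(\tau+2\zeta-\Delta)}\Theta(\zeta).\tag{24}
$$

Entire functions with this property are the theta functions of order two. They form a two-dimensional space, and each nonzero one is a multiple of $\vartheta(\zeta-\zeta_*)\vartheta(\zeta+\zeta_*-\Delta)$ for some $\zeta_*$.

Property (iv) fixes $\Theta$ up to a constant factor. For odd parity $\Theta(0)=0$, so

$$
\Theta_-(\zeta)=\vartheta(\zeta)\,\vartheta(\zeta-\Delta).\tag{25}
$$

For even parity let $\pm\zeta_\infty$ correspond to $\infty_\pm$. Interpolating the values $\ell_\pm$ gives

$$
\Theta_+(\zeta)=\frac{\ell_+}{\mathcal E(\zeta_\infty)}\vartheta(\zeta+\zeta_\infty)\vartheta(\zeta-\zeta_\infty-\Delta)-\frac{\ell_-}{\mathcal E(-\zeta_\infty)}\vartheta(\zeta-\zeta_\infty)\vartheta(\zeta+\zeta_\infty-\Delta).\tag{26}
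$$

The interpolation is unique because $\vartheta(\Delta)\ne0$, as shown in Appendix C.

### E. Determining the transmission

Let $\zeta_0$ be the point of $\Gamma$ above $p_0$ given by

$$
(X,Y)=(Y_-,Y_+),\qquad \sqrt D=-2u\eta_+\eta_-(v_-+\sigma v_+).
$$

There $s=u$, so $Q_1=4u\eta_-v_+v_-$ and $Q_2=-2u\eta_+\eta_-(v_--\sigma v_+)$. With $B_-=-\sigma B_+$, Eq. (18) becomes

$$
\ell(\pm\zeta_0)=4u\rho^4\eta_+\eta_-\,v_\mp\,(2v_\pm a-B_\pm).
$$

These are exactly the combinations in Eq. (12). We arrive at

$$
\boxed{\;S_\sigma=-\sigma\,\frac{v_+\,t^{\rm s}(Y_+)}{v_-\,t^{\rm s}(Y_-)}\;\frac{\mathcal E(\zeta_0)\,\Theta_\sigma(\zeta_0)}{\mathcal E(-\zeta_0)\,\Theta_\sigma(-\zeta_0)},\qquad T^{\rm p}_k=\tfrac14|S_++S_-|^2 .\;}\tag{27}
$$

Each parity has its own curve (17), and $\mathcal E$, $\Delta$ and $\Theta_\sigma$ are given by Eqs. (22), (23), (25) and (26). No expansion in $U$ or in the impurity strength was made. At real energies the prescription $E+i0$ determines on which side the integration contour passes any singularity that reaches it.

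## V. Discussion of the pair transmission

It is convenient to use the ratio $R_\sigma=b(\rho^2)/a(\rho^2)$, which is obtained by equating (12) and (27). We point out three features.

*(i) Pair breaking.* The pair energy lies in the two-particle continuum when $\varepsilon<2$, that is, when $|U|<4J\sin(k/2)$. The pair can then break without absorbing a quantum of the drive. In case (S) with $V<0$, one particle can also be captured when $|2\varepsilon-\sqrt{V^2+4}|<2$.

The derivation did not assume that these channels are closed. Equations (7) and (27) therefore give the total breaking probability, which an effective Hamiltonian for on-site pairs cannot describe.

*(ii) Slow driving.* Equation (12) gives

$$
S_-=\frac{(u-i\kappa)(u+V+i\kappa)}{(u+i\kappa)(u+V-i\kappa)},\qquad T^{\rm p}_k=\Big|1+\frac{iV}{\kappa R_+}\Big|^{-2}.\tag{28}
$$

Since $|S_-|=1$, at most half of the incoming pairs break. For pairs that arrive at random times, $T^{\rm p}_k$ is to be averaged over $\varphi$ with $V=\lambda\omega\cos\varphi$.

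*(iii) Fast driving and strong binding.* We expand Eq. (10) in $1/\varepsilon$, using the variable $z=(\varepsilon^2-s^2)/(2\varepsilon)$. Then $d^2=\varepsilon^2-2\varepsilon/z$. For $\varepsilon>2$ the cut plane is $|z|<1$, and $Y\to1/Y$ is $z\to1/z$. The point $Z=\rho^2$ is $z_0=2C/\varepsilon$, where $C=\cos^2(k/2)$.

Put $\chi=1-2\gamma^2$, $\hat a=(1-z_0z)[1+z_0/(2\varepsilon)]\,a/z$ and $\hat b=\varepsilon^{(1+\sigma)/2}b$. Then

$$
\begin{aligned}
A&=\hat a\Big[1+\frac1{2\varepsilon z}+\frac1{2\varepsilon^2z^2}+\dots\Big],\\
B&=-\hat b\Big[1-\frac{1+\sigma}2\Big(\frac1{\varepsilon z}+\frac1{2\varepsilon^2z^2}\Big)+\dots\Big],\\
2\gamma^2P&=\frac1z+\chi z+\frac{z^{-2}-1-\chi+\chi z^2}{2\varepsilon}+\dots
\end{aligned}
$$

Here $\hat a$ and $\hat b$ are power series in $z$, while $f$ and $g$ are symmetric under $z\to1/z$. Comparing powers of $z$ gives, up to normalization,

$$
\begin{gathered}
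f=\gamma^2\Big[\frac{2+\sigma}{2\varepsilon}+\frac{z+1/z}{4\varepsilon^2}+\dots\Big],\qquad \hat a+\hat b=2-\frac{\sigma z}{2\varepsilon}+\dots,\\
\hat a-\hat b=\frac{(2+\sigma)\chi z}{2\varepsilon}-\frac{1-\gamma^2+O(z)}{4\varepsilon^2}+\dots
\end{gathered}
$$

Evaluating at $z_0$,

$$
\frac1{R_\sigma}=2C\,\varepsilon^{(\sigma-1)/2}\Big[1+\frac{4C^2+[(2+\sigma)\chi-1]C-(1-\gamma^2)/4}{\varepsilon^2}+\dots\Big].\tag{29}
$$

Inserting the leading term into (12) yields

$$
S_-\to\frac{1+\beta(1+e^{-ik})}{1+\beta(1+e^{ik})},\qquad S_+\to-\frac{\beta(1+e^{-ik})+i\tan(k/2)}{\beta(1+e^{ik})-i\tan(k/2)}.\tag{30}
$$

For comparison, the effective pair chain of Ref. [5], with hopping factor $\gamma_{\rm p}$ and potential $\mu_{\rm p}$, has

$$
S_\sigma=-\sigma\frac{1-\mu_\sigma e^{-ik}}{1-\mu_\sigma e^{ik}},\qquad \mu_-=\mu_{\rm p},\qquad \mu_+=\mu_{\rm p}+\frac{\gamma_{\rm p}^2}{\cos k-\mu_{\rm p}}.\tag{31}
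$$

For $|U|/\omega\to0$ the parameters of Ref. [5] become $\gamma_{\rm p}=\gamma^2$ and $\mu_{\rm p}=\gamma^2-1$. With these values (31) is identical to (30). The two theories thus agree in their common range $J\ll|U|\ll\omega$.

When $\omega\gg J$, at least one of the conditions $|U|\ll\omega$ and $|U|\gg J$ holds. Equation (27) therefore supplies the part of the high frequency regime that Refs. [4–6] left open.

## VI. Momentum filter

Consider fast driving with $|U|>4J$, where pairs cannot break. A pair is fully transmitted exactly when $S_+=S_-$. By Eq. (12) this is the condition

$$
\varepsilon\,(\beta\varepsilon+R_-)=u\tan^2\tfrac k2\;(\varepsilon R_+-\beta u).\tag{32}
$$

It replaces the strong coupling rule $\cos k^{\rm c}=\mu_{\rm p}$ of Ref. [5] for the selected momentum.

Inserting (29) gives $\tan^2(k/2)=1+2\beta-\beta(1-\gamma^2)/(2\varepsilon^2)+\dots$. Restoring $J$,

$$
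\cos k^{\rm c}=\gamma^2-1+\frac{J^2}{U^2}\,\gamma^2(1-\gamma^2)^2+\dots,\qquad \gamma=J_0(\lambda).\tag{33}
$$

The coefficient of $J^2/U^2$ never exceeds $4/27$. To this order the finite size of the pair only slightly lowers the selected momentum.

## VII. Conclusion

We have obtained the momentum resolved transmission, reflection and breaking probabilities of a Hubbard pair at a driven site for any attractive interaction. The result is exact in the limits of fast and slow driving, at any driving strength. It reproduces the Floquet-Schrieffer-Wolff formula where both apply. The solution is possible because the diffractive two-particle problem has a scalar component that lives on an elliptic curve.

Frequencies comparable to the bandwidths are not covered. There, sidebands belonging to different energy shells are coupled, and the Fano resonances of a pair at intermediate interaction remain an open problem.

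## Appendix A: The limits of fast and slow driving

In case (F) we first apply the gauge transformation of Ref. [4]. It moves the drive into phases $e^{\pm i\lambda\sin(\omega t+\varphi)}$ on the two central bonds, whose time average is $J_0(\lambda)$. It does not change states far from the impurity.

In both cases $H(t)-H_0$ is then bounded uniformly in $\omega$. It acts only on configurations with a particle on one of the sites $0,\pm1$.

Let $\phi$ be a wave packet of bound pairs with a smooth momentum profile that vanishes near $k=0$ and $k=\pi$. Its group velocities are bounded away from zero, and it decays exponentially in $|x-y|$. Integrating by parts in $k$ gives

$$
\|(H(t)-H_0)e^{-iH_0t}\phi\|\le\mathrm{const}\,(1+|t|)^{-2}.
$$

Let $\mathcal U$ be the propagator of $H(t)$. By Duhamel's formula, $\mathcal U(0,t)e^{-iH_0t}\phi$ approaches the incoming and outgoing scattering states as $t\to\mp\infty$. The error is $O(1/|t|)$, uniformly in $\omega$. The same holds for the static Hamiltonian $H$.

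At fixed $t$, Duhamel's formula also bounds $\|\mathcal U(0,t)-e^{iHt}\|$. In case (S) the bound is $O(\omega t^2)$. In case (F), $H(t)-H$ has an antiderivative of norm $O(1/\omega)$, and one integration by parts gives $O((1+|t|)/\omega)$.

The limits in $t$ and $\omega$ may therefore be interchanged. The scattering states converge in norm to those of $H$. Their overlaps, which are the pair scattering amplitudes, converge as well.

## Appendix B: Derivation of the functional equations

Set $\psi(x,y)=\gamma^{\delta_{x0}+\delta_{y0}}\Psi(x,y)$ and $\psi_x=\psi(x,0)$. Off the axes $\psi$ obeys the Schrödinger equation of the clean chain. For $x\ge1$,

$$
\psi_{x+1}+\psi_{x-1}+\gamma^2[\psi(x,1)+\psi(x,-1)]=(2\varepsilon+V)\psi_x .
$$

At the origin, $\psi_0=0$ for odd parity. For even parity,

$$
\psi_1=(1+\beta)(\varepsilon-u+V)\,\psi_0/2.\tag{B1}
$$

Define $F_\pm(x,y)=\psi(x,\pm y)$ on the octant $0\le y\le x$. Extend these functions, and also $\Phi=X^xY^y$, from the octant to the plane by reflection in the axes and diagonals. Let $LF$ be the sum of $F$ over the four neighbours minus $2\varepsilon F$.

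Then $LF_\pm$ vanishes in the interior of the octant. On its boundary, for $x,n\ge1$,

$$
\begin{aligned}
LF_\pm(x,0)&=\beta(2\varepsilon\psi_x-\psi_{x+1}-\psi_{x-1})+V\psi_x\pm[\psi(x,1)-\psi(x,-1)],\\
LF_+(n,n)&=-2u\,\psi(n,n),\qquad LF_\pm(0,0)=4\psi_1-2\varepsilon\psi_0 .
\end{aligned}
$$

For even parity $LF_-(n,n)=0$. For odd parity $F_-(n,n)=0$ instead.

On the energy shell, $L\Phi/\Phi$ vanishes in the interior. It equals $-2\eta$ on the axis, $-2d$ on the diagonal and $4(\delta-\xi)$ at the origin, where $\delta=(c_1-c_2)/2=sd/(2\varepsilon)$.

We use the identity $\sum\Phi\,LF_\pm=\sum F_\pm L\Phi$, summed over the plane. Since $\Phi=X^{x-y}Z^y$ on the octant, the sums converge for small $X$ and $Z$. By (5) they continue to $|X|,|Z|<1$, with a pole only at $Z=e^{ik}$. We then restrict the identity to the shell. Define

$$
\begin{aligned}
f_1&=\tfrac12\psi_0+\sum_{x\ge1}\psi_xX^x, & g_1&=\tfrac u4\psi_0+\tfrac12\sum_{x\ge1}[\psi(x,1)-\psi(x,-1)]X^x,\\
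a_1&=\tfrac12\psi_0+\sum_{n\ge1}\psi(n,n)Z^n, & b_1&=\tfrac12\psi_0+\sum_{n\ge1}\psi(n,-n)Z^n .
\end{aligned}
$$

Each boundary point other than the origin occurs four times in the plane. Also,

$$
\sum_{x\ge1}(2\varepsilon\psi_x-\psi_{x+1}-\psi_{x-1})X^x=2c_2f_1-(\varepsilon-\xi)\psi_0+\psi_1 .
$$

For even parity the two identities become, with $n_0=\psi_0/2$,

$$
\begin{gathered}
Pf_1+g_1+(d-u)a_1=\mathcal R,\qquad Pf_1-g_1+d\,b_1=\mathcal R,\\
\mathcal R=n_0\big[\beta(\varepsilon-\xi)+\delta+\tfrac12(V+\varepsilon-u)\big]-\tfrac12(1+\beta)\psi_1 .
\end{gathered}\tag{B2}
$$

For odd parity the same equations hold with $d\,b_1$ replaced by $b_2=\frac12\sum_{n\ge1}LF_-(n,n)Z^n$. In that case $n_0=0$, so $\mathcal R$ is constant. The functions $a=a_1$, $f=f_1$, $g=g_1-\mathcal R$ and $b=b_2-2\mathcal R$ then satisfy (10), with $a(0)=0$.

For even parity we subtract an elementary solution of (B2). Put

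$$
\nu=\frac{(\varepsilon-u)n_0-\psi_1}{\beta\varepsilon+V},\qquad G=(1+\beta)(n_0+\nu),\qquad f_0=G-\beta n_0,\qquad h=n_0+\beta f_0-\frac{2\varepsilon G}u,
$$

$$
g_0=G\xi+h\delta-\tfrac12u\beta n_0,\qquad a_0=\frac{Gs}u-\beta n_0,\qquad b_0=a_0+G+\frac{hs}\varepsilon .
$$

Here $g_0$ depends only on $X$, because $\delta=c_1-\varepsilon/2$, while $a_0$ and $b_0$ depend only on $Z$. Substitution shows that both left-hand sides of (B2) equal

$$
\tfrac12(\beta\varepsilon+V)f_0+n_0\big(\tfrac12u\beta-\beta\xi+\delta\big)=\mathcal R .
$$

The differences $a=a_1-a_0$, $b=b_1-b_0$, $f=f_1-f_0$ and $g=g_1-g_0$ therefore satisfy (10). The subtraction does not change the poles (6). At $Z=0$,

$$
a(0)=(1+\beta)\Big[n_0-\frac\varepsilon u(n_0+\nu)\Big],\qquad a(0)+b(0)=-(1+\beta)^2\nu .\tag{B3}
$$

Only now do we use (B1). In case (F) it gives $n_0+\nu=un_0/\varepsilon$, so $a(0)=0$. In case (S) it gives $\nu=-n_0$, so $b(0)=0$. This proves (11).

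## Appendix C: Genericity conditions

Section IV uses the four conditions below. We check that each fails only on a nowhere dense set of the parameters, which are $u$, the impurity strength and the complex energy.

*(a) The polynomial $w^2$ has simple roots, and degree four for $\sigma=+$ or three for $\sigma=-$.* This is an algebraic condition, so it suffices that it does not fail identically. Take $\beta\neq1$. At $u=0$, Eq. (16) shows that $D$ is a cubic with distinct roots for generic $\varepsilon$. For $\sigma=+$ we also need $D(\varepsilon^2/4)\ne0$. This value is a polynomial in $u$ whose $u^4$ coefficient, $-(v_1^2-\xi^2)^2$, is generically nonzero.

*(b) $D$, $N$ and $m_+$ do not vanish on $|Y|=1$.* Their zeros in $Y$ are algebraic functions of $\varepsilon$. A zero that stays on the unit circle for an open set of $\varepsilon$ must be constant. This is excluded by the behaviour for $\varepsilon\to\infty$ at fixed $Y$:

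$$
D\simeq(1-\beta^2)(v_2^2-\eta^2)\varepsilon^6,\qquad m_+\simeq(\beta+\sigma)\varepsilon^3,\qquad N\simeq(\beta v_2+\sigma\eta)\varepsilon^2 .
$$

The last coefficient vanishes on the circle only in case (S) at $\eta=0$. There $N=V^2(s+u)/4\neq0$.

*(c) The zeros of $N$ are simple and differ from the bound state.* With $z=(\varepsilon^2-s^2)/(2\varepsilon)$,

$$
p=\tfrac\varepsilon2(z+1/z)-1,\qquad \xi\eta=\tfrac\varepsilon2(1/z-z),\qquad v_1v_2=\beta^2p+V^2/4 .
$$

Thus $s$ is a conformal coordinate on the cut plane, and $zN$ is a quintic in $s$. At $u=0$ it is $s$ times a quadratic in $z$, and its roots are distinct for generic $\varepsilon$. At the bound state, $N\simeq\eta\varepsilon^2$ for large $\varepsilon$, so $N$ does not vanish there identically.

*(d) For $\sigma=+$, $\vartheta(\Delta)\neq0$.* The value $\psi_0$ is analytic in the parameters and equals $2$ in the clean chain. We may therefore assume $\psi_0\neq0$.

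The state $(E-H)^{-1}|0,0\rangle$ obeys all equations of Appendix B up to (B3), except (B1). Its values $(\psi_0,\psi_1)$ are therefore linearly independent of those of the scattering state. By Sections IV C and IV D it defines a second solution of (24).

The linear maps $(\psi_0,\psi_1)\mapsto(a(0),b(0))\mapsto\ell(\infty_\pm)$ in (B3) and (21) are invertible for non-real $\varepsilon$ and $\beta\neq1$. Evaluation at $\pm\zeta_\infty$ thus maps the two-dimensional solution space of (24) onto $\mathbb C^2$, and so it is injective. If $\vartheta(\Delta)$ were zero, the nonzero solution $\vartheta(\zeta+\zeta_\infty)\vartheta(\zeta-\zeta_\infty-\Delta)$ would vanish at both points, which is impossible.
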